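\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\dv}{div}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{The surface singularities for which F-regularity deforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a two dimensional F-regular singularity over an algebraically closed
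field of characteristic $p>0$. We prove that every local ring $R$ of
characteristic $p$ with $R/tR\cong S$, for a nonzerodivisor $t$, is F-regular if
and only if $S$ is Gorenstein, or $S$ is toric of multiplicity three, or $p$ is
odd and $S$ is the cone over the rational normal quartic. For every other $S$ we
construct such an $R$ which is not even F-pure. We also obtain the corresponding
classifications in characteristic zero and for deformations with several
parameters.
\end{abstract}

\maketitle

\section{Introduction}

Rings in this paper are commutative and Noetherian. Except in \S\ref{zero}, the
letter $K$ stands for an algebraically closed field of characteristic $p>0$.
Among the classes of rings singled out by tight closure theory, the {\it
F-regular}\/ rings are the counterparts of log terminal singularities. Hochster
and Huneke proved that a Gorenstein local ring $R$ is F-regular as soon as
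$R/tR$ is F-regular for some nonzerodivisor $t$ in the maximal ideal,
\cite{HHbasec}. Singh showed in \cite{Singh} that this is false without the
Gorenstein hypothesis: for $p>2$ he found three dimensional graded rings $R$,
not even F-pure, for which $R/tR$ is F-regular. The rings $R/tR$ in his theorem
form a particular sequence of dihedral quotient singularities of multiplicity
three.

Three is the least dimension in which this can occur, since F-regular rings of
dimension at most one are regular. Our purpose is to decide, for every F-regular
surface singularity $S$ over $K$, whether it can play the role of $R/tR$ in such
an example. By a {\it deformation}\/ of a complete local ring $S$ we mean a
local ring $(R,\m)$ of characteristic $p$ with a nonzerodivisor $t\in\m$ such
that the completion of $R/tR$ is isomorphic to $S$. The answer is the following.

\begin{thm}\label{main}
Let $S$ be a complete F-regular local ring of dimension two with algebraically
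closed residue field $K$ of characteristic $p>0$. The following are equivalent.
\begin{enumerate}
\item Every deformation of $S$ is F-regular.
\item Every deformation of $S$ is F-pure.
\item The ring $S$ is Gorenstein, or $S$ is toric of multiplicity three, or
$p\neq2$ and $S\cong K[[x^4,x^3y,x^2y^2,xy^3,y^4]]$.
\end{enumerate}
If these conditions fail, there is an $\mathbb N$-graded normal domain $R$ of
dimension three which is not F-pure, and a homogeneous element $t$ such that
$R/tR$ has completion~$S$.
\end{thm}

Thus the failure discovered by Singh is the rule. It occurs in characteristic
two, for toric rings, and for every $S$ of multiplicity at least five. For a
concrete case, let $R$ be the quotient of $K[X_0,\dots,X_6,T]$ by the size two
minors of
\begin{equation}\label{sextic}
\begin{pmatrix}
X_0 & X_1 & X_2 & X_3+T^4 & X_4 & X_5\\
X_1 & X_2 & X_3 & X_4 & X_5 & X_6
\end{pmatrix}.
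\end{equation}
Then $R/TR$ is the sixth Veronese subring of $K[x,y]$, and $R$ is not F-pure in
any characteristic. This ring has an isolated singularity, whereas those of
\cite{Singh} are singular along curves.

We call the last ring in Theorem \ref{main}(3) the {\it quartic cone}. It drops
out of the list when more than one parameter is allowed:

\begin{thm}\label{several}
For $S$ as in Theorem \ref{main}, consider the local rings $R$ of characteristic
$p$ with a regular sequence $t_1,\dots,t_s$ such that $R/(t_1,\dots,t_s)$ has
completion $S$. If $S$ is Gorenstein or toric of multiplicity three, all of them
are F-regular. Otherwise one of them, with $s\le2$, is not F-pure.
\end{thm}

Earlier positive results beyond the Gorenstein case place a hypothesis on $R$
rather than on $R/tR$. When $R$ is $\mathbb Q$-Gorenstein, F-regularity deforms
by Aberbach, Katzman and MacCrimmon \cite{AKM}, and F-purity deforms by Polstra
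and Simpson \cite{PS}; conditions on the anti-canonical cover of $R$ are used in
\cite{Si}. Sato and Takagi proved that the nearby fibers in a deformation of a
strongly F-regular surface singularity are strongly F-regular, \cite{ST}; our
theorems concern the total space. The related question of when the total space
of a smoothing of a cyclic quotient singularity has an anti-canonical model is
studied in \cite{HTU,Stern}, and F-injectivity was recently shown not to deform
by Schwede and Simpson, \cite{SS}. We know of no earlier classification of the
kind given here.

The proofs draw on several sources. The list of F-regular surface singularities
is taken from Liedtke, Martin and Matsumoto, \cite{LMM}. As in \cite{Singh}, the
counterexamples involve a power of the deformation parameter; we isolate the
role of this power by bounding an F-pure threshold. The toric families that we
use are instances of a construction of Altmann, \cite{Al} (see also \cite{Il}),
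and deforming Veronese cones by means of scrolls is classical, see \cite{Pi}. On
the positive side we use canonical ideals $J$ for which $R/J$ is F-pure, an idea
due to Enescu \cite{En} and developed by Ma \cite{Ma} and by De~Stefani and
N\'u\~nez-Betancourt \cite{DN}.

\section{Frobenius splitting and F-pure thresholds}

A {\it graded ring}\/ will mean an $\mathbb N$-graded ring finitely generated
over $R_0=K$, and $q=p^e$ denotes a power of $p$. An additive map $\phi:R\to R$
is {\it $q^{-1}$-linear}\/ if $\phi(a^qb)=a\phi(b)$ for all $a,b\in R$.

\begin{defn}
An element $c$ of an F-finite ring $R$ {\it splits at}\/ $q$ if $\phi(c)=1$ for
some $q^{-1}$-linear map $\phi:R\to R$. The ring $R$ is {\it F-pure}\/ if $1$
splits at every $q$, and a domain $R$ is {\it strongly F-regular}\/ if each
nonzero element splits at some $q$. The {\it F-pure threshold}\/ \cite{TW} of
$c$ is
$$
\fpt_R(c)=\sup\{n/q : c^n \text{ splits at } q\},
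$$
with the supremum of the empty set taken to be $0$.
\end{defn}

If an element splits at $q$, so does each of its factors. A graded ring is
F-pure if and only if its localization at the homogeneous maximal ideal is. For
F-regularity, F-rationality, and F-purity of rings which need not be F-finite,
we refer to \cite{HHstrong,HHbasec}. We use the following standard facts; the
last one combines \cite{Sm} with \cite[Proposition 17.1]{Li}.

\begin{thm}\label{facts}\
\begin{enumerate}
\item Strongly F-regular rings are F-regular, and F-regular rings are F-pure and
F-rational. A local ring with F-regular completion is F-regular.
\item If $R$ is complete local and $R/tR$ is F-rational for a nonzerodivisor
$t\in\m$, then $R$ and its localizations are F-rational, normal and
Cohen-Macaulay.
\item An F-finite F-rational Gorenstein local ring is strongly F-regular.
\item The strongly F-regular locus of an F-finite domain $R$ is open. If $R_c$
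is strongly F-regular and $c$ splits at some $q$, then $R$ is strongly
F-regular.
\item An F-finite F-rational local ring of dimension two has torsion divisor
class group.
\end{enumerate}
\end{thm}

All of our counterexamples will come from the next lemma.

\begin{lem}\label{root}
Let $t_1,\dots,t_s$ be a homogeneous regular sequence in a graded ring $R$, such
that $S=R/(t_1,\dots,t_s)$ is a normal domain. Then
$$
R'=R[T_1,\dots,T_s]/(T_1^m-t_1,\dots,T_s^m-t_s)
$$
is a graded normal domain in which $T_1,\dots,T_s$ is a regular sequence with
quotient $S$. If $\fpt_R(t_1\cdots t_s)<1-1/m$, then $R'$ is not F-pure.
\end{lem}

\begin{proof}
The ring $R'$ is free over $R$, and is graded once the degrees in $R$ are
multiplied by $m$. The first assertion follows, as normality deforms. Put
$t=t_1\cdots t_s$ and $T=T_1\cdots T_s$, and let $\pi:R'\to R$ take the
coefficient of $T^{m-1}$ in the monomial basis. Suppose $\psi$ is
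$q^{-1}$-linear on $R'$ with $\psi(1)=1$. Write $(m-1)q=mn+j$ with $0\le j<m$.
The map $a\mapsto\pi\psi(aT^j)$ is $q^{-1}$-linear on $R$ and sends $t^n$ to
$\pi(T^{m-1})=1$. Letting $q$ grow, we see that $\fpt_R(t)\ge1-1/m$ if $R'$ is
F-pure.
\end{proof}

To bound thresholds we use duality for the Frobenius map, \cite[\S1.3]{BK}. Let
$R$ be a normal domain finitely generated over $K$, and let $z_1,\dots,z_d$ be a
separating transcendence basis for its fraction field $L$. The monomials in the
$z_i$ with exponents between $0$ and $q-1$ form a basis for $L$ over $L^q$. Let
$\Phi$ be the $q^{-1}$-linear map on $L$ which sends $(z_1\cdots z_d)^{q-1}$ to
$1$ and the other basis elements to $0$. Every $q^{-1}$-linear map on $L$ is
$\Phi(f\,\cdot\,)$ for some $f\in L$, and for $f\neq0$ it preserves $R$ if and
only if
\begin{equation}\label{duality}
\dv f\ \ge\ (q-1)\dv\Omega \quad\text{on }\Spec R,
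\end{equation}
where $\Omega=dz_1\wedge\dots\wedge dz_d$.

Suppose moreover that $R$ is graded, the $z_i$ are homogeneous, and a
homogeneous element $c$ splits at $q$. Passing to a homogeneous component of the
splitting, we obtain a homogeneous $f$ satisfying \eqref{duality} and
$\Phi(fc)=1$. In particular,
\begin{equation}\label{degree}
\deg f+\deg c=(q-1)\deg\Omega.
\end{equation}
Both \eqref{duality} and \eqref{degree} persist when $\Omega$ and $f$ are
replaced by $h\Omega$ and $h^{q-1}f$, for a nonzero homogeneous $h\in L$. We
record two well-known consequences of \eqref{duality}; for the second compare
\cite{Wa}.

\begin{lem}\label{monomial}
If an element $c$ of a normal affine semigroup ring splits at $q$, then some
monomial occurring in $c$ has order at most $q-1$ along every toric prime
divisor.
\end{lem}

\begin{proof}
Take the $z_i$ to be a basis for the group of Laurent monomials. Then
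$\dv\Omega=\dv(z_1\cdots z_d)-D$, where $D$ is the sum of the toric prime
divisors. If $f$ satisfies \eqref{duality}, then $g=f/(z_1\cdots z_d)^{q-1}$ is
a Laurent polynomial whose monomials have order at least $1-q$ along each
component of $D$. If $\Phi(fc)=1$, then $gc$ has a nonzero constant term, so
the inverse of some monomial of $g$ occurs in $c$.
\end{proof}

\begin{lem}\label{quotient}
Let $\widetilde R$ be a graded normal domain of dimension three and $t\neq0$ a
homogeneous element of positive degree. Let $\Gamma$ be a finite group of graded
$K$-automorphisms, of order prime to $p$, which fixes $t$ and acts freely on
$\Spec\widetilde R/t\widetilde R$ away from the vertex. Then
$R=\widetilde R^\Gamma$ satisfies $R/tR=(\widetilde R/t\widetilde R)^\Gamma$ and
$\fpt_R(t)\le\fpt_{\widetilde R}(t)$.
\end{lem}

\begin{proof}
The equality holds because taking invariants is exact. The fixed locus of a
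nontrivial element of $\Gamma$ is a cone which meets $V(t)$ only at the vertex,
so it has dimension at most one. Hence $R\subseteq\widetilde R$ is \'etale in
codimension one. The map $\Phi$ for $\widetilde R$, formed with the same $z_i$,
extends the one for $R$, and \eqref{duality} on $\Spec R$ implies
\eqref{duality} on $\Spec\widetilde R$. So every $q^{-1}$-linear map on $R$
extends to $\widetilde R$.
\end{proof}

\section{A review of F-regular surface singularities}\label{review}

The following statement combines the characterization of F-regular surface
singularities in \cite{LMM} with the list in \cite[Theorem 3.4]{LMM}, which
extends Brieskorn's list to positive characteristic.

\begin{thm}\label{list}
The complete F-regular local rings of dimension two with residue field $K$ are
the completions of the rings $S=K[x,y]^G$, where $G\subset\mathrm{GL}_2$ is a
finite linearly reductive subgroup scheme acting freely away from the origin. If
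$G\subset\mathrm{SL}_2$, then $S$ is Gorenstein. Up to conjugation, $G$ is of
one of three types.
\begin{enumerate}
\item {\rm Toric:} $G=\boldsymbol\mu_\nu$ acts with weights $(1,\kappa)$, where
$0\le\kappa<\nu$ and $\gcd(\kappa,\nu)=1$.
\item {\rm Dihedral:} $p\neq2$, and $G$ is not commutative. Its diagonal
matrices form a subgroup scheme $N$ of index two, and the other coset is
antidiagonal.
\item {\rm Polyhedral:} if $N=\boldsymbol\mu_d$ is the subgroup scheme of
scalars in $G$, then $G/N$ is a subgroup $A_4$, $S_4$ or $A_5$ of
$\mathrm{PGL}_2(K)$, of order prime to $p$.
\end{enumerate}
\end{thm}

In this section and the next, $S$ denotes the graded ring $K[x,y]^G$. In the
last two cases $\Gamma=G/N$ acts freely on $\Spec K[x,y]^N$ away from the
vertex, since the closed points of this surface are the $N(K)$-orbits in $K^2$.

In the toric case let $u_0,\dots,u_\mu$ be the minimal monomial generators of
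$S$, ordered by the exponent of $y$. Then $\mu$ is the multiplicity, and $S$ is
Gorenstein if $\mu\le2$. The exponents of $y$ increase strictly and begin with
$0,1$; those of $x$ decrease strictly and end with $1,0$. The monomials of $S$
are the products $u_l^au_{l+1}^b$, with no coincidences other than the obvious
ones. See \cite{Ri} or \cite[\S2.6]{Fu}.

\begin{defn}
Let $i,j,\alpha,\beta$ be positive integers with
$\gcd(i,\alpha)=\gcd(j,\beta)=1$. Put $w=x^iy^j$ and $\chi=x^{-\alpha}y^\beta$.
We write $S(i,j,\alpha,\beta)$ for the span of the monomials $\chi^cw^a$ with
$a,c\in\mathbb Z$, $ia\ge\alpha c$ and $ja\ge-\beta c$.
\end{defn}

\begin{lem}\label{form}\
\begin{enumerate}
\item If $S$ is toric and $x^iy^j$ is a minimal generator with $i,j>0$, then
$S=S(i,j,\alpha,\beta)$ for some $\alpha,\beta$.
\item If $G$ is dihedral, then $K[x,y]^N=S(i,i,\alpha,\alpha)$ for some $i\ge1$
and $\alpha\ge2$. After rescaling $y$, the generator $\sigma$ of $G/N$ acts by
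$w\mapsto-w$ and $\chi\mapsto\chi^{-1}$. If $i=1$, then $S$ is Gorenstein.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the group of Laurent monomials invariant under $G$ in (1), and under
$N$ in (2). As the action is free away from the origin, every integer occurs as
an exponent of $x$ in $M$, and likewise for $y$. This gives the coprimality
conditions as soon as $w,\chi$ is a basis for $M$.

(1) The monomial $w=x^iy^j$ is part of a basis $w,\chi$ for $M$. Multiplying
$\chi$ by a power of $w$, we arrange that $\chi\notin S$ and $\chi w\in S$.
Then $\chi^{-1}\notin S$, because $w=\chi^{-1}\cdot\chi w$ is a minimal
generator. So the two exponents of $\chi$ have opposite signs, and either $\chi$
or $\chi^{-1}$ has the required form.

(2) Choose an antidiagonal $\sigma\in G(K)$ and rescale so that
$\sigma(x)=\lambda y$ and $\sigma(y)=\lambda x$. Since $\sigma^2\in N$, we have
$\lambda^{2(a+b)}=1$ for all $x^ay^b\in M$. Let $i>0$ be least with
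$w=(xy)^i\in M$, so that $\lambda^{2i}=\pm1$ and the determinant maps $N$ onto
$\boldsymbol\mu_i$. If $\lambda^{2i}=1$, some element of $\sigma N(K)$ has trace
$0$ and determinant $-1$, and therefore fixes a nonzero vector. Hence
$\lambda^{2i}=-1$ and $\sigma(w)=-w$.

If $x^ay^b\in M$, then $x^by^a\in M$, and so $i$ divides $a+b$. As
$\lambda^{2(a+b)}=1$, in fact $2i$ divides $a+b$. Thus $M$ has a basis
consisting of $w$ and some $\chi=(y/x)^\alpha$ with $\alpha>0$. If $\alpha=1$,
then $N$ consists of scalars and $G$ is commutative. If $i=1$, then
$N\subset\mathrm{SL}_2$ and $\det\sigma=-\lambda^2=1$.
\end{proof}

\section{The main constructions}\label{constructions}

A {\it graded deformation}\/ of $S$ is a graded normal domain $R$ with a nonzero
homogeneous element $t$ such that $R/tR\cong S$. For each $S$ outside the list
in Theorem \ref{main}(3), we construct one with $\fpt_R(t)\le5/6$.

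\begin{prop}\label{toric}
The ring $S(i,j,\alpha,\beta)$ has a graded deformation with
$\fpt_R(t)\le1/i+1/j$, and with $\fpt_R(t)\le1/2$ if $p=i=j=2$. A dihedral ring
$S$, with $i$ as in Lemma \ref{form}(2), has a graded deformation with
$\fpt_R(t)\le2/i$.
\end{prop}

\begin{proof}
Let $R\subset K[\chi^{\pm1},w,z]$ be the span of the monomials $\chi^cw^az^b$
with
$$
a\ge0,\qquad b\ge0,\qquad ia-\alpha c\ge0,\qquad jb+\beta c\ge0.
$$
This is a normal semigroup ring, and the four linear forms displayed are the
orders along its toric prime divisors. It is graded by $\deg w=\deg z=i+j$ and
$\deg\chi=\beta-\alpha$. Set $a_c=\max(0,\lceil\alpha c/i\rceil)$ and
$b_c=\max(0,\lceil-\beta c/j\rceil)$. For each $c$ one of these is zero, and
$$
R=\bigoplus_{c\in\mathbb Z}\chi^cw^{a_c}z^{b_c}K[w,z],\qquad
S(i,j,\alpha,\beta)=\bigoplus_{c\in\mathbb Z}\chi^cw^{a_c+b_c}K[w].
$$
Hence $R/tR\cong S(i,j,\alpha,\beta)$ for $t=w-z$.

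If $t^n$ splits at $q$, Lemma \ref{monomial} gives a monomial $w^az^{n-a}$ with
$ia\le q-1$ and $j(n-a)\le q-1$. So $n\le(q-1)(1/i+1/j)$. When $p=i=j=2$, the
same lemma shows that $t^{q/2}=w^{q/2}+z^{q/2}$ does not split at $q$.

In the dihedral case $i=j$ and $\alpha=\beta$. The involution
$\chi\mapsto\chi^{-1}$, $w\mapsto-z$, $z\mapsto-w$ preserves $R$, fixes $t$, and
induces $\sigma$ on $R/tR$. Now apply Lemma \ref{quotient}.
\end{proof}

\begin{ex}
Take $i=j=3$ and $\alpha=\beta=1$. Then $R$ is generated by the monomials
$z\chi^{-c}$ and $w\chi^c$ for $0\le c\le3$. It is the homogeneous coordinate
ring of a smooth rational normal scroll, $t$ is a linear form, and
$R'=R[T]/(T^4-t)$ is the ring defined by \eqref{sextic}. Since $2/3<3/4$, Lemma
\ref{root} shows that $R'$ is not F-pure. The ring $R'_T=[R_t]_0[T^{\pm1}]$ is
regular, and $R'/TR'$ is regular away from the vertex. So $R'$ has an isolated
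singularity.
\end{ex}

\begin{prop}\label{polyhedral}
If $G$ is polyhedral and $S$ is not Gorenstein, then $S$ has a graded
deformation with $\fpt_R(t)\le2/3$.
\end{prop}

\begin{proof}
The group $\Gamma=G/\boldsymbol\mu_d$ acts on $\PP^1$ and on $\OO(d)$, and $S$
is the ring of invariants of $\widetilde S=\bigoplus_nH^0(\PP^1,\OO(nd))$. Every
orbit in $\PP^1$ has at least four points, and exactly $|\Gamma|+2$ points have
a nontrivial stabilizer.

Let $\pi:\PP^1\to\PP^1/\Gamma\cong\PP^1$ be the quotient and
$\mathcal L=(\pi_*\OO(-d))^\Gamma$. As $\Gamma$ acts freely on
$\Spec\widetilde S$ away from the vertex, the stabilizer of a point acts
faithfully on the fiber of $\OO(-d)$. Hence $\pi^*\mathcal L\to\OO(-d)$ vanishes
at the $|\Gamma|+2$ special points, and
$|\Gamma|\deg\mathcal L\le-d-|\Gamma|-2$. So $\deg\mathcal L\le-2$, and there is
a nonzero class
$$
\xi\in H^1(\PP^1,\OO(-d))^\Gamma=H^1(\PP^1/\Gamma,\mathcal L).
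$$
By Serre duality there is a nonzero binary form $h$ of degree $d-2$ such that
$h\,dx\wedge dy$ is $G$-invariant. It is not constant, since
$G\not\subset\mathrm{SL}_2$. Its zeros form a union of orbits, and so $d\ge6$.

The class $\xi$ defines a nonsplit extension
$$
0\longrightarrow\OO\overset{t}\longrightarrow\mathcal E\longrightarrow\OO(d)
\longrightarrow0.
$$
Since $\xi$ is invariant and $\Hom(\OO(d),\OO)=0$, the action of $\Gamma$ lifts
uniquely to this sequence. Write $\mathcal E=\OO(a)\oplus\OO(b)$ with $a\le b$
and $a+b=d$, and write $t=(f,g)$. The forms $f,g$ have no common zero, so
$f\neq0$; and $a>0$ because the sequence does not split. If $a=b$, then $a\ge3$.
If $a<b$, the subbundle $\OO(b)$ is unique and so is $\Gamma$-stable. The zeros
of $f$ then form a union of orbits, and $a\ge4$.

Let $\widetilde R=\bigoplus_nH^0(\PP^1,\Sym^n\mathcal E)$. Since
$H^1(\PP^1,\Sym^n\mathcal E)=0$ for $n\ge0$, we have
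$\widetilde R/t\widetilde R=\widetilde S$. Now $\widetilde R$ is the normal
semigroup ring spanned by the monomials $x^{c_1}y^{c_2}u^{n_1}v^{n_2}$ with
nonnegative exponents and $c_1+c_2=an_1+bn_2$, and $t=fu+gv$. The exponents
$c_1$ and $c_2$ are orders along toric prime divisors, and each monomial of
$t^n$ has $c_1+c_2\ge3n$. If $t^n$ splits at $q$, Lemma \ref{monomial} gives
$3n\le2(q-1)$. By Lemma \ref{quotient} we may take $R=\widetilde R^\Gamma$.
\end{proof}

For odd $p$, Proposition \ref{toric} gives no information when $i=j=2$. This
leaves two infinite families, one toric and one dihedral. For these we perturb
the equations in two places, and study \eqref{duality} directly.

\begin{prop}\label{indextwo}
Let $G=\boldsymbol\mu_{4d}$ act with weights $(1,2d-1)$, where $d\ge2$. Then $S$
has a graded deformation with $\fpt_R(t)\le2/(d+1)$.
\end{prop}

\begin{proof}
The minimal generators of $S$ are $x^{4d}$, $x^{2d+1}y$, $x^2y^2$, $xy^{2d+1}$
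and $y^{4d}$. Give variables $r,w,t$ the degrees $d-1,2,1$, and let
$R\subset K[r^{\pm1},w,t]$ be generated by $t$ and
\begin{gather*}
u_0=r(rw+t^{d+1}),\qquad u_1=rw,\qquad u_2=w,\\
u_3=w^{d-1}(w+t^2)/r,\qquad u_4=w^{2d-2}(w+t^2)/r^2.
\end{gather*}
With $u_1'=u_1+t^{d+1}$ and $u_2'=u_2+t^2$, these satisfy
\begin{align*}
u_0u_2&=u_1u_1', & u_1u_3&=u_2^du_2', & u_2'u_4&=u_3^2,\\
u_0u_3&=u_1'u_2^{d-1}u_2', & u_1u_4&=u_2^du_3, & u_0u_4&=u_1'u_2^{d-1}u_3.
\end{align*}
Modulo $t$ these are the defining equations of $S$, see \cite{Ri}: they reduce
any monomial to one of the form $u_l^au_{l+1}^b$. So the two dimensional ring
$R/tR$ is a quotient of the domain $S$. Hence $R/tR\cong S$, and $R$ is normal.

Let $\Omega=dr\wedge dw\wedge dt$ and $\rho=1/r$. For each row of the following
table, the fraction field of $R$ is $K(t,\zeta)(\pi)$, and the valuation named
is the $\pi$-adic one.
$$
\begin{array}{c|c|c|c}
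 & \pi & \zeta & \text{order of }\Omega\\ \hline
v_0 & w & r & 0\\
v_1 & w & w^{d-1}/r & d-1\\
v_2 & r & (w+t^2)/r^2 & 2\\
v_3 & \rho & (w+t^{d+1}\rho)/\rho^2 & 0
\end{array}
$$
These valuations are nonnegative on $R$, and the residue of $u_0$, $u_3$, $u_4$,
$u_0$ respectively is $\zeta$ times a power of $t$. So each is the order along a
prime divisor of $\Spec R$. Over $K(t)$, the valuation $v_1$ is monomial in
$(r,w)$ with weights $(d-1,1)$, while $v_2$ and $v_3$ are monomial with weights
$(1,2)$ in $(r,w+t^2)$ and in $(\rho,w+t^{d+1}\rho)$ respectively.

Suppose $t^n$ splits at $q$, and put $k=q-1$. Take a homogeneous $f$ satisfying
\eqref{duality} and $\Phi(ft^n)=1$. Since
$R[1/u_1u_2]=K[r^{\pm1},w^{\pm1},t]$ and $v_0(f)\ge0$, we have
$f\in K[r^{\pm1},w,t]$. The monomial $(rwt)^k$ occurs in $ft^n$, and
$$
\deg f=k(d+2)-n,\qquad v_1(f)\ge k(d-1),\qquad v_2(f)\ge2k,\qquad v_3(f)\ge0.
$$
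As $f$ and all the coordinates above are homogeneous, we may compute these
valuations after setting $t=1$. Write $f=\sum_jr^jf_j(w)$, and let $J\ge k$ be
the largest index with $f_J\neq0$.

Let $\lambda$ be the order of $f_J$ at $w=0$. The condition on $v_2$ shows that
$f_J$ has order at least $k-J/2$ at $w=-1$. Comparing degrees,
$(d-1)J+2\lambda+2k-J\le k(d+2)-n$. Since $J\ge k$ and $d\ge2$, this gives
\begin{equation}\label{lambda}
2\lambda\le2k-n.
\end{equation}

Next consider $F=\rho^Jf\in K[\rho,w]$. Let $F_0$ be its form of lowest total
degree, and let $h$ be this degree. As $F(0,w)=f_J(w)$, we have $h\le\lambda$.
Since $v_3(F)\ge J$, each term $\rho^{h-b}(w+\rho)^b$ in the expansion of $F_0$
has $b\ge J-h$. Thus either $J\le h$ or $(w+\rho)^{J-h}$ divides $F_0$, and in
both cases $F_0$ involves a monomial $\rho^aw^{h-a}$ with $a\ge J-h$. Then
$r^{J-a}w^{h-a}$ occurs in $f$, and the condition on $v_1$ gives
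$$
k(d-1)\le(d-1)(J-a)+h-a\le(d-1)h+2h-J\le(d+1)\lambda-k.
$$
Together with \eqref{lambda}, this yields $(d+1)n\le2k$.
\end{proof}

\begin{prop}\label{dihedral}
If $G$ is dihedral with $i=2$ in Lemma \ref{form}(2), then $S$ has a graded
deformation with $\fpt_R(t)\le3/4$.
\end{prop}

\begin{proof}
Here $p$ is odd and $\alpha=2\ell-1$ with $\ell\ge2$. Multiply $\chi$ by a
scalar so that $\sigma(\chi w^\ell)=\chi^{-1}w^\ell$. The elements
$$
W=w^2,\quad U=w^\ell(\chi+\chi^{-1}),\quad V=w^{\ell+1}(\chi-\chi^{-1}),\quad
Y=w^{\alpha}(\chi^2-\chi^{-2})
$$
are invariant. The ring $S$ has a basis consisting of the even powers of $w$ and
of one element $w^a(\chi^c\pm\chi^{-c})$ for each $c\ge1$ and $a\ge\alpha c/2$.
The leading terms in $\chi$ of the products of $W^aY^b$ with $1$, $U$, $U^2$ and
$V$ run exactly once through the leading terms of this basis. So these products
also form a basis for $S$.

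Now regard $W,U,V,Y,t$ as variables of degrees $2,\ell,\ell+1,\alpha,1$, and
put
$$
V'=V+t^{\ell+1},\qquad Q=U^2-4W^\ell-t^{2\ell-2}W.
$$
Let $R$ be the quotient of $K[W,U,V,Y,t]$ by the size two minors of
$$
\begin{pmatrix} W & V & U\\ V' & Q & Y\end{pmatrix},
$$
so that $WQ=VV'$, $WY=UV'$ and $VY=UQ$. For $t=0$ these relations hold in $S$,
and $R/(t,W,Y)$ is spanned by $1,U,U^2,V$. Therefore $R/tR\cong S$. The ideal of
minors then has height two, so $R$ is Cohen-Macaulay of dimension three, $t$ is
a nonzerodivisor, and $R$ is a normal domain. In particular no height one prime
contains both $W$ and $t$.

{\it Divisors.} The ideal $\p=(W,V,U)$ is a height one prime with
$R/\p=K[Y,t]$. The relations show that $\p R_Y=UR_Y$, and that $U,W,Q,V$ have
orders $1,1,1,2$ along $\p$. We have
$$
R_W=K[W^{\pm1},U,V,t]/(VV'-WQ),\qquad R_W/VR_W=B_W,
$$
where $B=K[W,U,t]/(Q)$ is a domain by Eisenstein's criterion. A height one prime
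containing $V$ and $W$ does not contain $V'$, so it contains $U$ and equals
$\p$. Hence $\dv V=2\p+\mathfrak q$, where $\mathfrak q$ is the kernel of the
map $R\to B_W$. We write $\overline g$ for the image of $g$ under this map.

The form $\Omega=dW\wedge dU\wedge dt/(V+V')$ has degree $2$, and generates the
canonical module of the hypersurface $R_W$. A prime containing $W$ and $V+V'$
contains $V$, $V'$ and $t$, so $\Omega$ is also regular along the components of
$\dv W$. Since $dW\wedge dU=U\,d(V'/Y)\wedge dU$, we conclude that
$\dv\Omega\ge\p$.

{\it A degree bound.} We claim that if $g\in\p^{(b)}$ is homogeneous and
$g\notin\mathfrak q$, then
\begin{equation}\label{bound}
\deg g\ \ge\ \frac{3\ell-1}{2\ell}\,b\ \ge\ \frac54\,b.
\end{equation}
The localization of $B$ at $(U,W)$ is a discrete valuation ring whose valuation
$v$ satisfies $v(U)=1$, $v(W)=2$ and $v(t)=0$. Write $\overline g=g_0+g_1U$ with
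$g_0,g_1\in K[W^{\pm1},t]$ homogeneous. A nonzero summand has value at most
$\deg g$, and the values of the two summands have different parities. So
$v(\overline g)\le\deg g$.

On the other hand $\overline Y=Ut^{\ell+1}/W$ has value $-1$ and degree
$\alpha$, and the other generators of $R$ have nonnegative value. So
$v(\overline h)\ge-(\deg h)/\alpha$ for every homogeneous $h\in R$. Since
$\p R_Y=UR_Y$, we can write $Y^cg=U^bh$ with $c\ge0$ and $h\in R$ homogeneous.
Then
$$
\deg g\ \ge\ v(\overline g)\ =\ c+b+v(\overline h)\ \ge\
b-\frac{\deg g-\ell b}{2\ell-1},
$$
which is \eqref{bound}.

{\it Conclusion.} Suppose $t^n$ splits at $q$, and let $k=q-1$, an even integer.
By \eqref{duality} and \eqref{degree} there is a nonzero $f\in\p^{(k)}$,
homogeneous of degree $2k-n$. Let $a$ be the smaller of $k/2$ and the order of
$f$ along $\mathfrak q$. Then $g=f/V^a$ lies in $\p^{(k-2a)}$, and either $k=2a$
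or $g\notin\mathfrak q$. In both cases $\deg g\ge5(k-2a)/4$. As $\deg V\ge3$, we
obtain $2k-n\ge3a+5(k-2a)/4\ge5k/4$, so $n\le3k/4$.
\end{proof}

\begin{thm}\label{negative}
Suppose that the completion of $S=K[x,y]^G$ is not among the rings of Theorem
\ref{main}(3). Then $S$ has a graded deformation with $\fpt_R(t)\le5/6$. For
every $m\ge7$, the ring $R[T]/(T^m-t)$ is a graded deformation of $S$ which is
not F-pure.
\end{thm}

\begin{proof}
The polyhedral case is Proposition \ref{polyhedral}. In the dihedral case
$i\ge2$, and we use Proposition \ref{toric} if $i\ge3$ and Proposition
\ref{dihedral} if $i=2$.

In the toric case $\mu\ge4$, so $u_2=x^iy^j$ has $i,j\ge2$. Unless $i=j=2$ we
have $1/i+1/j\le5/6$, and Lemma \ref{form} and Proposition \ref{toric} apply. If
$u_2=x^2y^2$, then $\nu$ divides $2(1+\kappa)$ but not $1+\kappa$. So
$\nu=2(1+\kappa)$ and $\kappa$ is odd, that is, $(\nu,\kappa)=(4d,2d-1)$ for
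some $d\ge1$. For $d\ge2$ we use Proposition \ref{indextwo}. For $d=1$ we have
the quartic cone, so $p=2$ and Proposition \ref{toric} applies again. The last
assertion follows from Lemma \ref{root}.
\end{proof}

\section{The cases in which F-regularity deforms}

We show that in the non-Gorenstein cases of Theorem \ref{main}(3), an F-pure
anti-canonical curve on $\Spec S$ extends to the deformation, and that this
forces F-regularity. The first lemma follows the circle of ideas in
\cite{En,Ma,DN}.

\begin{lem}\label{socle}
Let $(R,\m)$ be an F-finite normal Cohen-Macaulay local domain of dimension
$d\ge2$, let $J\cong\omega_R$ be a proper ideal, and let $\eta$ generate the
socle of $H^{d-1}_\m(R/J)$. An element $c\in R$ splits at $q=p^e$ in either of
the following cases:
\begin{enumerate}
\item $cF^e(\eta)\neq0$;
\item $F^e(\eta)\neq0$, and $cR=J^{(n)}$ for some $0<n<q$.
\end{enumerate}
\end{lem}

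\begin{proof}
The ring $R/J$ is Gorenstein of dimension $d-1$, \cite[Proposition 3.3.18]{BH}.
The connecting map embeds $H^{d-1}_\m(R/J)$ in the injective hull $E=H^d_\m(J)$
of the residue field, compatibly with the Frobenius actions, and $\eta$
generates the socle of $E$. The action $F^e$ on $E$ factors as
$$
E\longrightarrow E\otimes_RR^{1/q}\cong H^d_\m(J^{(q)})\longrightarrow H^d_\m(J),
$$
the last map being induced by inclusion. Let $\eta_q\in H^d_\m(J^{(q)})$ be the
image of $\eta$. By Matlis duality, $c$ splits at $q$ if and only if
$c\eta_q\neq0$. This proves (1). In case (2), $\eta_q$ has nonzero image in
$H^d_\m(J^{(q-n)})$, because it has nonzero image in $H^d_\m(J)$. Multiplication
by $c$ on $J^{(q)}$ is the inclusion in $J^{(q-n)}$ followed by an isomorphism,
so $c\eta_q\neq0$.
\end{proof}

In the rest of this section $S$ is a complete F-regular local ring of dimension
two with residue field $K$. We let $R$ be a complete local ring of
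characteristic $p$ with a regular sequence $\underline t=t_1,\dots,t_s$ such
that $R/(\underline t)=S$. Then $R$ is F-finite, and by Theorem \ref{facts} it
is an F-rational, normal, Cohen-Macaulay domain. We have
$\omega_R/(\underline t)\omega_R=\omega_S$.

\begin{prop}\label{criterion}
Let $\theta:\omega_S\to S$ be a nonzero homomorphism such that
$S/\theta(\omega_S)$ is nonzero and F-pure. If $\theta$ lifts to a homomorphism
$\omega_R\to R$, then $R$ is strongly F-regular.
\end{prop}

\begin{proof}
The image of the lift is a proper ideal $J\cong\omega_R$. The ring $C=R/J$ is
Gorenstein of dimension $s+1$, and $C/(\underline t)=S/\theta(\omega_S)$ has
dimension one. Extend $\underline t$ to a system of parameters $\underline t,z$
for $C$, and let $u\in C$ represent a socle generator of $C/(\underline t,z)$.
The socle of $H^{s+1}_\m(C)$ is generated by $\eta=[u/(t_1\cdots t_sz)]$.

Let $A=K[[\underline t]]\subset R$. The ring $C/z^qC$ is a finite free
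$A$-module. Since $C/(\underline t)$ is F-pure, $u^q\notin(\underline t,z^q)C$,
and so $u^q$ is part of a basis for this module. Consequently, for $c\in A$,
\begin{equation}\label{nonzero}
c\notin(t_1^q,\dots,t_s^q)A\quad\Longrightarrow\quad cF^e(\eta)\neq0.
\end{equation}
By Lemma \ref{socle}(1), every nonzero element of $A$ splits in $R$ at some $q$.
Taking $c=1$ in \eqref{nonzero}, we also see that the Gorenstein ring $C$ is
F-injective, and hence F-pure, \cite{Fe}.

Next let $\p$ be a prime of $R$ of height two; we show that $R_\p$ is strongly
F-regular. If $J\not\subseteq\p$, then $R_\p$ is Gorenstein and Theorem
\ref{facts}(3) applies. Otherwise $J^{(n)}R_\p=cR_\p$ for some $n>0$ and
$c\in\p$, by Theorem \ref{facts}(5). As $C_\p$ is F-pure, $c$ splits in $R_\p$
by Lemma \ref{socle}(2). The ring $R_\p[1/c]$ is normal of dimension one, hence
regular, and Theorem \ref{facts}(4) applies.

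Suppose that $R$ is not strongly F-regular, and let $\tau$ be an ideal defining
the locus where this property fails. We have shown that $\tau$ has height at
least three, so $\dim R/\tau<s$. At a nonmaximal prime containing
$\underline t$, the ring $S$ is regular and therefore so is $R$. Thus
$\tau+(\underline t)$ is $\m$-primary and $R/\tau$ is finite over $A$. Comparing
dimensions, $\tau$ contains a nonzero element $c$ of $A$. Then $R_c$ is strongly
F-regular and $c$ splits, contradicting Theorem \ref{facts}(4).
\end{proof}

\begin{lem}\label{ext}
If $S$ is toric of multiplicity $\mu\ge3$, then $\Ext^1_S(\omega_S,S)$ has
length $\mu-3$.
\end{lem}

\begin{proof}
Identify $\omega=\omega_S$ with the ideal
$S\cap xyK[[x,y]]=(u_1,\dots,u_{\mu-1})$. Since $S=\RHom(\omega,\omega)$, we
have $\RHom(\omega,S)=\RHom(\omega\otimes^{\mathrm L}\omega,\omega)$. The higher
Tor modules have finite length, so
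$\Ext^1_S(\omega,S)=\Ext^1_S(\omega\otimes\omega,\omega)$. By local duality this
module is dual to
$$
H^1_\m(\omega\otimes\omega)=H^1_\m(\omega^2)=\omega^{(2)}/\omega^2.
$$
A monomial of $S$ lies in $\omega^{(2)}$ if and only if it is divisible by
$x^2y^2$. If $u_0^au_1^b$ or $u_{\mu-1}^bu_\mu^a$ lies in $\omega^{(2)}$, then
$b\ge2$, so it lies in $\omega^2$. Every other monomial is a product of some of
$u_1,\dots,u_{\mu-1}$. Hence $u_2,\dots,u_{\mu-2}$ is a basis for
$\omega^{(2)}/\omega^2$.
\end{proof}

\begin{prop}\label{positive}
The ring $R$ is strongly F-regular in each of the following cases:
\begin{enumerate}
\item $S$ is Gorenstein;
\item $S$ is toric of multiplicity three;
\item $S$ is the quartic cone, $p\neq2$ and $s=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Case (1) is the theorem of Hochster and Huneke, and follows from Theorem
\ref{facts}. For the others put $R_1=R/t_1R$ and $H=\Ext^1_R(\omega_R,R)$. There
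is an exact sequence
\begin{equation}\label{sequence}
\Hom_R(\omega_R,R)\to\Hom_{R_1}(\omega_{R_1},R_1)\to H\overset{t_1}\to H\to
\Ext^1_{R_1}(\omega_{R_1},R_1).
\end{equation}

(2) If the last term vanishes, then $H=0$ by Nakayama's lemma and the first map
is surjective. By Lemma \ref{ext} and induction on $s$, every homomorphism
$\omega_S\to S$ lifts to $R$. Apply Proposition \ref{criterion} to the inclusion
of $(u_1,u_2)$ in $S$, whose cokernel is the F-pure ring
$K[[u_0,u_3]]/(u_0u_3)$.

(3) By Lemma \ref{ext} and \eqref{sequence}, $H/t_1H$ has length at most one. So
$H$ is a cyclic $K[[t_1]]$-module, and the kernel of $t_1$ on $H$ has length at
most one. The homomorphisms which lift to $R$ therefore form a subspace of
codimension at most one in $\Hom_S(\omega_S,S)$.

The elements of $\Hom_S(\omega_S,S)$ are the multiplications by $g/xy$, where
$g\in K[[x,y]]$ has only terms of degree congruent to $2$ modulo $4$. The
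quadratic parts of those $g$ which lift thus include a two dimensional space of
binary quadratic forms. For $p\neq2$ the discriminant defines a smooth conic in
the projective plane of such forms, and a smooth conic contains no line. So we
may choose a $g$ which lifts and whose quadratic part has two distinct linear
factors. Then $K[[x,y]]/(g)$ is a node, and is F-pure. The cokernel of $g/xy$ is
the degree zero part of this $\mathbb Z/4$-graded ring, so it is a direct
summand and is F-pure as well. Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
That (1) implies (2) is part of Theorem \ref{facts}. Theorems \ref{list} and
\ref{negative} give the final assertion, and on localizing they show that (2)
implies (1)'s counterpart (3). If (3) holds, the completion of any deformation
of $S$ is strongly F-regular by Proposition \ref{positive}, and (1) follows.
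\end{proof}

\section{The characteristic zero case}\label{zero}

In this section $K$ is algebraically closed of characteristic zero. A finitely
generated $K$-algebra $R$, together with a maximal ideal $\m$, has a model over
a finitely generated $\mathbb Z$-subalgebra $A$ of $K$. We say that $R_\m$ is of
{\it F-regular type}\/ if the fibers over the closed points of a dense open
subset of $\Spec A$ are F-regular at the point given by $\m$. We say that $R$ is
of {\it dense F-pure type}\/ if the fibers over a dense set of closed points are
F-pure. Neither notion depends on the model.

\begin{thm}
Let $S=K[x,y]^G$, where $G\subset\mathrm{GL}_2(K)$ is a finite group acting
freely away from the origin.
\begin{enumerate}
\item Suppose $S$ is Gorenstein, toric of multiplicity three, or the fourth
Veronese subring of $K[x,y]$. Let $R$ be a finitely generated $K$-algebra, $\m$
a maximal ideal, and $t\in\m$ a nonzerodivisor such that the completion of
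$R_\m/tR_\m$ is $K$-isomorphic to that of $S$. Then $R_\m$ is of F-regular type.
\item In all other cases $S$ has a graded deformation which is not of dense
F-pure type.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \cite[Corollary 2.6]{Ar}, the pointed schemes $\Spec R/tR$ and $\Spec S$
have a common \'etale neighborhood. Choose a model for all of these data over a
ring $A$ in which $2|G|$ is a unit. After localizing $A$, each geometric closed
fiber of the model of $R$ is, at the given point, a deformation of a ring listed
in Theorem \ref{main}(3). It is therefore F-regular there, and F-regularity
descends along the extension of the residue field.

(2) The list in Theorem \ref{list}, Lemma \ref{form}, and the constructions of
\S\ref{constructions} are valid in characteristic zero. Let $(R,t)$ be the
graded deformation selected in the proof of Theorem \ref{negative}. Outside the
polyhedral case it is defined over $\mathbb Z[1/2]$ by the same formulas. In the
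polyhedral case, choose a model for $\widetilde R$, the element $t=fu+gv$ and
the action of $\Gamma$, over a ring $A$ in which $|\Gamma|$ is a unit. Taking
invariants commutes with base change, and after localizing $A$ the hypotheses of
Lemma \ref{quotient} hold on every geometric closed fiber. In all cases, then,
the estimates of \S\ref{constructions} give $\fpt(t)\le5/6$ on these fibers. By
Lemma \ref{root}, no geometric closed fiber of $R[T]/(T^7-t)$ is F-pure. The
same holds for the closed fibers, since their base fields are perfect.
\end{proof}

\begin{rem}
A normal singularity which is Kawamata log terminal for some boundary divisor is
of F-regular type, \cite{Ta}. The total spaces in (2) therefore admit no such
boundary.
\end{rem}

\section{Deformations with several parameters}

We return to characteristic $p$. The proof of Proposition \ref{positive}(3) used
the structure of modules over $K[[t_1]]$, and its conclusion fails for $s=2$.

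\begin{prop}\label{two}
Let $R'$ be the quotient of $K[X_0,\dots,X_4,T_1,T_2]$ by the size two minors of
$$
\begin{pmatrix}
X_0 & X_1 & X_2+T_2^8 & X_3\\
X_1+T_1^8 & X_2 & X_3 & X_4
\end{pmatrix}.
$$
Then $T_1,T_2$ is a regular sequence, $R'/(T_1,T_2)$ is the fourth Veronese
subring of $K[x,y]$, and $R'$ is not F-pure.
\end{prop}

\begin{proof}
Let $R\subset K[x,y,a,b,c]$ be generated by the entries of the matrix
$$
\begin{pmatrix}
ax & bx & cx^2 & cxy\\
ay & by & cxy & cy^2
\end{pmatrix}.
$$
This is the coordinate ring of a rational normal scroll. It is a Cohen-Macaulay
normal semigroup ring of dimension four, and its relations are given by the size
two minors. Put $t_1=ay-bx$ and $t_2=cx^2-by$. The quotient $R/(t_1,t_2)$ is the
fourth Veronese ring, so $t_1,t_2$ is a regular sequence. The ring $R'$ arises
from $R$ as in Lemma \ref{root}, with $m=8$.

Give $x,y,b$ the weights $2,3,1$, and give $a,c$ the weight $0$. Every monomial
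of $(t_1t_2)^n$ then has weight $7n$. The exponents of $x$, $y$ and $b$ are
orders along toric prime divisors of $R$. If $(t_1t_2)^n$ splits at $q$, Lemma
\ref{monomial} gives $7n\le6(q-1)$. Hence $\fpt_R(t_1t_2)\le6/7<7/8$, and $R'$
is not F-pure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{several}]
If $S$ is Gorenstein or toric of multiplicity three, apply Proposition
\ref{positive} to the completion of $R$. The quartic cone is covered by
Proposition \ref{two}, and every other $S$ by Theorem \ref{negative}.
\end{proof}

\end{document}
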